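\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{obs}{Observation}
\newtheorem{prob}{Problem}

\newcommand{\T}{\mathsf{T}}
\newcommand{\prev}{\mathsf{prev}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\lst}{\mathsf{list}}
\newcommand{\pSA}{\mathsf{pSA}}
\newcommand{\pLF}{\mathsf{pLF}}
\newcommand{\cnt}{\mathsf{count}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\occ}{\mathit{occ}}

\title{Succinct Parameterized Matching by One Stable Sort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The FM-index works because prepending the same character to two suffixes keeps
them in order. In parameterized matching, where some characters may be renamed,
this can fail. Ganguly, Shah and Thankachan nevertheless indexed a text of
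length $n$ over $\sigma$ characters so that the $\occ$ parameterized matches of
a pattern $P$ are found with either of the following tradeoffs:
\begin{itemize}
\item $O(n\log\sigma)$ bits and $O(|P|\log\sigma+\occ\cdot\log n)$ time.
\item $n\log\sigma+O(n)$ bits and
      $O((|P|+\occ\cdot\log n)\log\sigma\log\log\sigma)$ time.
\end{itemize}
Kim and Cho later gave a much simpler index, but it takes $2n\log\sigma+O(n)$
bits and so misses the second bound. We give a short proof of both bounds. Each
suffix receives a key, which is a prefix of its own encoding, and the
last-to-first mapping is the stable sort by key. The keys form a tree of height
$O(\sigma)$, in which the key of a suffix is found by binary search. Each
comparison in this search can be made with one range count on the transformed
text, so almost none of the tree's labels need to be stored.

\medskip\noindent
\textbf{Keywords:} Succinct data structures, Parameterized matching,
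Burrows-Wheeler Transform
\end{abstract}

\section{Introduction}

A text index reports the occurrences of a pattern without scanning the text.
For exact matching, the FM-index~\cite{FM00} does this in about the space of the
text, using the Burrows-Wheeler Transform (BWT)~\cite{BW94}. We consider the same
task for Baker's more permissive notion of a match.

\begin{prob}[\cite{Baker93}]
An alphabet $\Sigma$ of size $\sigma\ge2$ is split into $\sigma_s$ static
characters (s-characters) and $\sigma-\sigma_s$ parameterized characters
(p-characters). Two strings \emph{p-match} if a one-to-one renaming of
p-characters turns one into the other. The text $\T[1,n]$ ends with an
s-character $\$$ that occurs nowhere else. Preprocess $\T$ so that, given a
pattern $P$, one can list the $\occ$ positions where a substring that p-matches
$P$ begins.
\end{prob}

For instance, if $A$ and $\$$ are static and $x,y,z$ are parameterized, then
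$zxz$ occurs in $xyxyAzx\$$ at positions $1$ and $2$.

\subsection{Applications}

The problem comes from the detection of duplicated source code, where keywords
are static and identifiers may have been renamed. Baker's parameterized suffix
tree~\cite{Baker93} solves it in $\Theta(n\log n)$ bits, which can be far more
than the text occupies.

\subsection{Contribution}

We give a new proof of the main theorem of Ganguly, Shah and Thankachan.

\begin{thm}[{\cite[Theorem 1]{GST16}}]\label{thm:main}
The $\occ$ p-matches of $P$ in $\T$ can be reported
\begin{enumerate}[label=\emph{(\alph*)}]
\item in $O(|P|\log\sigma+\occ\cdot\log n)$ time by an index of
      $O(n\log\sigma)$ bits, and
\item in $O((|P|+\occ\cdot\log n)\log\sigma\log\log\sigma)$ time by an index of
      $n\log\sigma+O(n)$ bits.
\end{enumerate}
\end{thm}

The proof has two ideas. First, the parameterized last-to-first mapping is a
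stable sort by suitable keys (Lemma~\ref{lem:sort}). It therefore obeys the
ordinary FM-index formula, with a key in place of a character
(Lemma~\ref{lem:formula}). Second, the labels that guide the search for a key
are almost all redundant (Lemma~\ref{lem:test}). Besides Baker's encoding, we
use only the standard representations of a bit-vector, a sequence and an
ordered tree.

\subsection{Previous and Related Work}

The parameterized BWT is due to Ganguly et al.~\cite{GST16}. They compute its
last-to-first mapping on the parameterized suffix tree, by adding counts over up
to four ranges of leaves. This uses marked and prime nodes and Four Russians
tables. Part (b) further uses two levels of marking and several families of
counters. The conference version~\cite{GST17} removes the $\log\log\sigma$
factor and is still built on that suffix tree. We keep their transform, the case
split of their backward search, and their unary coding of per-node counts. The
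idea that a range query on the transform can replace a stored depth is also
theirs~\cite[Section 6]{GST16}. Here it takes the form of one inequality, which
can be tested at any node without walking to it.

The simplest earlier index we know is that of Kim and Cho~\cite{KC21}; see also
the account in~\cite{Iseri24}. They encode first occurrences by $\infty$ instead
of $0$, which makes the mapping increasing on equal symbols of the transform. We
borrow this encoding, and Lemma~\ref{lem:sort} recasts in terms of keys the
comparison rules tabulated for it by Iseri et al.~\cite{Iseri24}. Kim and Cho
store a second sequence, the first column, and a range maximum structure. Their
total is $2n\log\sigma+O(n)$ bits, so they obtain (a) but not (b). We store
neither structure and use the tree of keys instead. For (a) alone the two
arguments are of similar size. The gain is that (b) now follows from (a) by the
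two short lemmas of Section~\ref{sec:succinct}.

\subsection{Map}

Section~\ref{sec:background} fixes the encoding. Section~\ref{sec:pbwt} defines
the transform and the keys. Section~\ref{sec:lf} implements the last-to-first
mapping, and Section~\ref{sec:search} uses it to prove
Theorem~\ref{thm:main}(a). Section~\ref{sec:succinct} proves
Theorem~\ref{thm:main}(b), and Section~\ref{sec:discussion} concludes.

\section{Background}\label{sec:background}

We work in the word RAM with $\Theta(\log n)$-bit words. The alphabet is
$[1,\sigma]$ with $\log\sigma=O(\log n)$, and the s-characters are
$1,\dots,\sigma_s$. We read $\log x$ as $\max(1,\log_2x)$. Strings may be
infinite. They are compared lexicographically, a proper prefix being smaller.

\subsection{Baker's Encoding}

The string $\prev(S)$ is obtained from $S$ as follows. An s-character is kept.
The first occurrence of a p-character becomes $\infty$. Any later occurrence
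becomes the distance to the preceding one. We treat s-characters and distances
as different symbols, ordered by
\[
\text{s-characters}\;<\;\text{distances}\;<\;\infty,
\]
with the natural order inside each class. A distance at position $k$ is less
than $k$. The encoding of a prefix of $S$ is a prefix of $\prev(S)$.

\begin{fact}[\cite{Baker93}]\label{fact:baker}
Two strings p-match if and only if their $\prev$ encodings are equal.
\end{fact}

\begin{obs}\label{obs:prepend}
If $a$ is static, then $\prev(aS)=a\,\prev(S)$. If $a$ is a p-character that
first occurs in $S$ at position $f$, then $\prev(aS)$ is $\infty$ followed by a
copy of $\prev(S)$ in which the $\infty$ at position $f$ is lowered to $f$.
\end{obs}

\subsection{Lists and Padding}

Let $\lst(S)$ consist of all the s-characters $1,\dots,\sigma_s$, followed by
the distinct p-characters of $S$ in order of first occurrence. Let
\[
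\enc(S)=\infty^{\sigma_s}\,\prev(S).
\]
The padding makes the $k$th $\infty$ of $\enc(S)$ stand for the $k$th entry of
$\lst(S)$, so the index can treat both kinds of character alike. We write $z(W)$
for the number of $\infty$'s in a string $W$. Thus
$z(\enc(S))=|\lst(S)|\le\sigma$.

\section{Parameterized Burrows-Wheeler Transform}\label{sec:pbwt}

For $t\in[1,n]$, the \emph{suffix} $S_t$ is the infinite string
$\T[t,n]\,\T\,\T\cdots$. With $S_0=S_n$ and $\T[0]=\T[n]$, we have
$S_{t-1}=\T[t-1]\,S_t$, and we say that $\T[t-1]$ \emph{precedes} $S_t$. The
strings $\enc(S_t)$ are distinct, since their first $\$$'s are at different
positions. Sort them into \emph{rows} $R_1<\dots<R_n$, and define $\pSA$ by
$R_i=\enc(S_{\pSA[i]})$.

Every character of $\T$ occurs in every suffix, so the following are well
defined (see Figure~\ref{fig:example}).
\begin{itemize}
\item $L[i]\in[1,\sigma]$ is the position, in $\lst(S_{\pSA[i]})$, of the
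      character that precedes $S_{\pSA[i]}$. The array $L$ is the
      \emph{parameterized BWT}.
\item The \emph{key} $K_i$ is the prefix of $R_i$ that ends with its $L[i]$th
      $\infty$. In particular, $z(K_i)=L[i]$.
\end{itemize}

\begin{figure}[t]
\centering\small
\begin{tabular}{|c|c|l|l|c|l|c|}
\hline
$i$ & $\pSA[i]$ & suffix & $\prev$ of the suffix & $L[i]$ & $K_i$ & $\pLF(i)$\\
\hline
1 & 8 & $\$xyxyAzx$ & $\$\infty\infty22A\infty4$ & 3 &
  $\infty\infty\cdot\$\infty$ & 3\\
2 & 5 & $Azx\$xyxy$ & $A\infty\infty\$2\infty22$ & 5 &
  $\infty\infty\cdot A\infty\infty\$2\infty$ & 4\\
3 & 7 & $x\$xyxyAz$ & $\infty\$2\infty22A\infty$ & 5 &
  $\infty\infty\cdot\infty\$2\infty22A\infty$ & 5\\
4 & 4 & $yAzx\$xyx$ & $\infty A\infty\infty\$262$ & 5 &
  $\infty\infty\cdot\infty A\infty\infty$ & 6\\
5 & 6 & $zx\$xyxyA$ & $\infty\infty\$2\infty22A$ & 2 & $\infty\infty$ & 2\\
6 & 3 & $xyAzx\$xy$ & $\infty\infty A\infty4\$26$ & 4 &
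  $\infty\infty\cdot\infty\infty$ & 7\\
7 & 2 & $yxyAzx\$x$ & $\infty\infty2A\infty4\$2$ & 4 &
  $\infty\infty\cdot\infty\infty$ & 8\\
8 & 1 & $xyxyAzx\$$ & $\infty\infty22A\infty4\$$ & 1 & $\infty$ & 1\\
\hline
\end{tabular}
\caption{The rows of $\T=xyxyAzx\$$, with s-characters $\$<A$. Eight symbols of
each suffix are shown. A dot marks the end of the padding.}
\label{fig:example}
\end{figure}

\subsection{Parameterized Last-to-First Mapping}

Let $\pLF(i)$ be the row number of $S_{\pSA[i]-1}$. This is a permutation of
$[1,n]$, and it has a simple description.

\begin{lem}[stable sort]\label{lem:sort}
If $K_i<K_j$, or if $K_i=K_j$ and $i<j$, then $\pLF(i)<\pLF(j)$.
\end{lem}

\begin{proof}
Let $X$ and $Y$ be the $\prev$ encodings of the suffixes in rows $i$ and $j$,
and let $a$ and $b$ be the characters that precede them. We compare the results
of prepending $a$ and $b$, using Observation~\ref{obs:prepend}.

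Suppose $a$ or $b$ is static. A static character $c$ gives the key $\infty^c$,
while a p-character gives a proper extension of $\infty^{\sigma_s}$. So $a$ is
static and $a\le b$. If $a<b$, the first symbol decides. If $a=b$, then
$K_i=K_j$, so $i<j$ and $aX<aY$.

Now let $a$ and $b$ be p-characters, first occurring in their suffixes at
positions $f$ and $h$. Without the padding, the keys are $X[1,f]$ and $Y[1,h]$.
We must show that $X'<Y'$, where $X'$ is $X$ with $X[f]$ lowered to $f$, and $Y'$
is $Y$ with $Y[h]$ lowered to $h$.
\begin{itemize}
\item If the keys are equal, then $X<Y$ and the same change is made inside their
      common prefix.
\item If $K_i$ is a proper prefix of $K_j$, then $X'$ and $Y'$ agree before
      position $f$, and $X'[f]=f<\infty=Y'[f]$.
\item Otherwise $X$ and $Y$ first differ at some $k\le\min(f,h)$, with
      $X[k]<Y[k]$. Then $X[k]\ne\infty$, so $X'[k]=X[k]$ is an s-character or a
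      distance less than $k$. It is smaller than $Y'[k]$, which is $Y[k]$ or
      $k$. Nothing before position $k$ has changed.\qedhere
\end{itemize}
\end{proof}

We also need to know which keys extend a given string.

\begin{lem}\label{lem:prefix}
Let $W$ be a finite string, and suppose the rows that begin with $W$ form the
nonempty interval $[l,r]$. For every $j$:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $W$ is a proper prefix of $K_j$ iff $j\in[l,r]$ and $L[j]>z(W)$.
\item If $W$ ends with $\infty$, then $K_j=W$ iff $j\in[l,r]$ and $L[j]=z(W)$.
\item $W$ is a prefix of $K_j$ iff $W\le K_j<R_r$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) hold because $K_j$ is $R_j$ cut after its $L[j]$th $\infty$.
For (c), if $W$ is a prefix of $K_j$, then $j\le r$ and $W\le K_j<R_j\le R_r$.
Conversely, a string that lies between $W$ and an extension of $W$ begins with
$W$.
\end{proof}

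Sections~\ref{sec:lf} and~\ref{sec:succinct} prove the two parts of the next
theorem.

\begin{thm}\label{thm:lf}
The value $\pLF(i)$ can be computed \emph{(a)} in $O(\log\sigma)$ time with
$O(n\log\sigma)$ bits, and \emph{(b)} in $O(\log\sigma\log\log\sigma)$ time with
$n\log\sigma+O(n)$ bits.
\end{thm}

\section{The $\pLF$ Mapping in Compact Space}\label{sec:lf}

\subsection{Data Structure Toolkit}

\begin{fact}[bit-vectors \cite{Jacobson89,Clark96}]\label{fact:bits}
A vector of $N$ bits can be stored in $O(N)$ bits with constant-time access,
rank and select.
\end{fact}

This has two standard consequences. First, $k$ values of $b$ bits each, attached
to marked positions of $[1,N]$, take $kb+O(N)$ bits: rank on the marks gives the
address of a value. Second, a nondecreasing sequence of $O(n)$ integers in
$[0,n]$ takes $O(n)$ bits: write its increments in unary and use select. Access
takes constant time in both cases.

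\begin{fact}[wavelet trees \cite{GGV03}, {\cite[Section 2]{GNP12}}]\label{fact:wt}
An array $L[1,n]$ over $[1,\sigma]$ can be stored in $n\log\sigma+O(n)$ bits so
that each of the following takes $O(\log\sigma)$ time: reading $L[i]$; finding
$\select(k,c)$, the position of the $k$th $c$; and computing
\[
\cnt(l,r,x,y)=|\{j\in[l,r]:x\le L[j]\le y\}|.
\]
\end{fact}

\begin{fact}[ordered trees \cite{NS14}]\label{fact:tree}
An ordered tree with $m$ nodes can be stored in $2m+o(m)$ bits so that each of
the following takes constant time: finding the $i$th leaf; finding the depth and
the preorder rank of a node; finding the ranks of its first and last descendant
leaves; and finding its ancestor at a given depth.
\end{fact}

\subsection{The Key Tree}

The nodes of the \emph{key tree} are the empty string, the distinct keys, and
the rows. The parent of a node is the longest node that is a proper prefix of
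it, and siblings are sorted. There are at most $2n+1$ nodes, and preorder is
lexicographic order. The leaves are $R_1,\dots,R_n$, in this order. The leaves
below a node $v$ are the rows that begin with $v$; we denote their interval by
$[l_v,r_v]$.

Every key ends with $\infty$, so $z$ strictly increases along any downward path
of internal nodes. This gives two properties.
\begin{itemize}
\item Internal nodes have depth at most $\sigma$.
\item $K_i$ is the deepest internal ancestor $u$ of $R_i$ with $z(u)\le L[i]$.
\end{itemize}

For each node $x$, let
\[
C(x)=|\{j:K_j<x\}|.
\]
These values are nondecreasing in preorder, so they fit in $O(n)$ bits. The
\emph{core} of our index consists of $L$ (Fact~\ref{fact:wt}), the shape of the
key tree (Fact~\ref{fact:tree}), and $C$. It takes $n\log\sigma+O(n)$ bits. The
strings that name the nodes are not stored.

\subsection{Computing $\pLF(i)$}

\begin{lem}\label{lem:formula}
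If $v=K_i$ and $c=L[i]$, then $\pLF(i)=C(v)+\cnt(l_v,i,c,c)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sort}, $\pLF(i)$ is $C(v)$ plus the number of $j\le i$ with
$K_j=v$. By Lemma~\ref{lem:prefix}(b), these are the $j\in[l_v,i]$ with
$L[j]=c$.
\end{proof}

It remains to find the node $K_i$. Store $z(u)$ for every internal node $u$, in
$O(n\log\sigma)$ bits. Read $L[i]$, and binary search over the depths of the
internal ancestors of $R_i$ for the deepest one with $z(u)\le L[i]$. There are
$O(\log\sigma)$ probes, each taking constant time. This proves
Theorem~\ref{thm:lf}(a).

\section{Pattern Matching by Backward Search}\label{sec:search}

The \emph{range} of a string $Q$ is the interval of rows that begin with
$\enc(Q)$. By Fact~\ref{fact:baker}, these are the rows whose suffix begins with
a p-match of $Q$. The empty string has range $[1,n]$.

If $P$ contains $\$$ before its last position, it has no occurrence. Otherwise
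no match can run past the end of $\T$, so the occurrences are the values
$\pSA[i]$ for $i$ in the range of $P$.

\subsection{Finding the Range}

\begin{lem}\label{lem:step}
Let $Q$ have the nonempty range $[l,r]$, let $d=|\lst(Q)|$, and let $a$ be a
character. Define
\[
J=\begin{cases}
\{j\in[l,r]:L[j]=c\} & \text{if $a$ is the $c$th entry of $\lst(Q)$,}\\
\{j\in[l,r]:L[j]>d\} & \text{if $a$ is not in $\lst(Q)$.}
\end{cases}
\]
The range of $aQ$ is $\pLF(J)$. If $J$ is nonempty, this range ends at
$\pLF(\max J)$ in the first case and at $C(R_r)$ in the second.
\end{lem}

\begin{proof}
Let $S$ be the suffix in row $j$, let $b$ precede it, and let $Q'=S[1,|Q|]$.
Then $\pLF(j)$ is in the range of $aQ$ iff $bQ'$ p-matches $aQ$. This requires
that $Q'$ p-match $Q$, that is, $j\in[l,r]$. In that case the renaming maps
$\lst(Q')$ to $\lst(Q)$ entry by entry, and $\lst(Q')$ consists of the first $d$
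entries of $\lst(S)$. The renaming is compatible with $b\mapsto a$ iff $b$ and
$a$ have the same position in $\lst(Q')$ and $\lst(Q)$, or both are absent from
these lists. This is the condition on $L[j]$ in the definition of $J$. As $\pLF$
is a permutation, the range is $\pLF(J)$.

In the first case, all rows of $J$ have the same key, namely $\enc(Q)$ cut after
its $c$th $\infty$. So $\pLF$ is increasing on $J$ by Lemma~\ref{lem:sort}.

In the second case, Lemma~\ref{lem:prefix}(a,c) gives
$J=\{j:\enc(Q)<K_j<R_r\}$. Thus, among the $C(R_r)$ rows with key below $R_r$,
those in $J$ have the largest keys. By Lemma~\ref{lem:sort}, the largest value
in $\pLF(J)$ is $C(R_r)$.
\end{proof}

\begin{algorithm}[t]
\caption{finds the range of $P$}\label{alg:search}
\begin{algorithmic}[1]
\State $[l,r]\gets[1,n]$, \ $Q\gets$ the empty string
\For{each character $a$ of $P$, from right to left}
  \If{$a$ is the $c$th entry of $\lst(Q)$}
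    \State $m\gets\cnt(l,r,c,c)$; \ \textbf{if} $m=0$, \textbf{return} no match
    \State $r\gets\pLF(\select(\cnt(1,r,c,c),c))$
  \Else
    \State $m\gets\cnt(l,r,|\lst(Q)|+1,\sigma)$; \
           \textbf{if} $m=0$, \textbf{return} no match
    \State $r\gets C(R_r)$
  \EndIf
  \State $l\gets r-m+1$, \ $Q\gets aQ$
\EndFor
\State \Return $[l,r]$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:search} applies Lemma~\ref{lem:step} once per character. To
maintain $\lst(Q)$, keep the distinct p-characters of $Q$ in two linked balanced
search trees. One is ordered by character. The other is ordered by first
occurrence in $Q$ and holds subtree sizes. Looking up the position of a
p-character, and moving or inserting it at the front of the second order, take
$O(\log\sigma)$ time. An s-character is its own position. So if $\pLF$ takes
time $t_{\pLF}$, the range of $P$ is found in $O(|P|(\log\sigma+t_{\pLF}))$
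time.

\subsection{Reporting the Occurrences}

We sample as in the FM-index~\cite{FM00}. For a parameter $\Delta$, mark the
rows $i$ with $\pSA[i]\equiv1\pmod\Delta$ and store their $\pSA$ values, in
$O(n+(n/\Delta)\log n)$ bits. From any row, some number $k<\Delta$ of $\pLF$
steps leads to a marked row, and the value sought is the stored value plus $k$.
The total query time is therefore
\begin{equation}\label{eq:time}
O\bigl(|P|(\log\sigma+t_{\pLF})+\occ\cdot\Delta\cdot t_{\pLF}\bigr).
\end{equation}
Take $\Delta=\lceil\log n/\log\sigma\rceil$ and apply Theorem~\ref{thm:lf}(a).
This proves Theorem~\ref{thm:main}(a).

\section{From Compact to Succinct Space}\label{sec:succinct}

Apart from the samples of $\pSA$, only the labels $z(u)$ stand between us and
the succinct bound. They are used only to decide whether $z(u)\le L[i]$, and the
core can decide this by itself.

\begin{lem}\label{lem:test}
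Let $u$ be a key that is an ancestor of $R_i$. Then
\[
z(u)\le L[i]\quad\Longleftrightarrow\quad
\cnt(l_u,r_u,L[i],\sigma)\le C(R_{r_u})-C(u).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:prefix}(c), $C(R_{r_u})-C(u)$ is the number of $j$ such that
$u$ is a prefix of $K_j$. By Lemma~\ref{lem:prefix}(a,b), this number is
$\cnt(l_u,r_u,z(u),\sigma)$. If $z(u)\le L[i]$, raising the threshold from
$z(u)$ to $L[i]$ cannot increase the count. If $z(u)>L[i]$, lowering it to
$L[i]$ loses no row and gains row $i$.
\end{proof}

Making every probe in this way would cost $O(\log^2\sigma)$ time. So we keep a
few labels, by the familiar device of sampling levels.

\begin{lem}\label{lem:find}
With the core and $O(n)$ further bits, the node $K_i$ can be found from $i$ in
$O(\log\sigma\log\log\sigma)$ time.
\end{lem}

\begin{proof}
Let $g=\lceil\log\sigma\rceil$. Group the internal nodes by depth modulo $g$,
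and mark the smallest of the $g$ groups. It has at most $(n+1)/g$ nodes, so
their labels can be stored, by preorder rank, in $O(n)$ bits.

Read $L[i]$. The marked ancestors of $R_i$ occur at every $g$th depth. Binary
search over them for the deepest one with $z(u)\le L[i]$, using $O(\log\sigma)$
constant-time probes. Let $D$ be its depth, or $0$ if there is none. The depth
of $K_i$ lies in $[D,D+g-1]$. Finish with a binary search over the internal
ancestors at these depths. It makes $O(\log g)$ probes, all deeper than $D$ and
hence at keys. By Lemma~\ref{lem:test}, each costs one $\cnt$ query and constant
further time.
\end{proof}

Lemmas~\ref{lem:formula} and~\ref{lem:find} prove Theorem~\ref{thm:lf}(b). Now
take $\Delta=\lceil\log n\rceil$, so that the samples of $\pSA$ occupy $O(n)$
bits. The whole index has $n\log\sigma+O(n)$ bits, and by~\eqref{eq:time} the
query time is $O((|P|+\occ\cdot\log n)\log\sigma\log\log\sigma)$. This proves
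Theorem~\ref{thm:main}(b).

\section{Discussion}\label{sec:discussion}

The factor $\log\log\sigma$ comes only from the $O(\log\log\sigma)$ range counts
in Lemma~\ref{lem:find}. Suppose Fact~\ref{fact:wt} is replaced by a
representation of the same size that answers $\cnt$ in
$O(1+\log\sigma/\log\log n)$ time (see~\cite{GRR08}, as quoted
in~\cite[Theorem 1]{NI23}). Those counts then take $O(\log\sigma)$ time in
total, and the same proof gives the sharper query time
$O((|P|+\occ\cdot\log n)\log\sigma)$ of~\cite{GST17}.

We have not treated construction, nor the extensions to structural and
dictionary matching in~\cite{GST16}. The question raised there, whether the
additive $O(n)$ bits can be reduced to $o(n)$, is not answered by our approach,
since the key tree alone takes $\Theta(n)$ bits.

\begin{thebibliography}{99}

\bibitem{Baker93}
B.~S. Baker. A theory of parameterized pattern matching: algorithms and
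applications. In \emph{STOC}, pages 71--80, 1993.

\bibitem{BW94}
M.~Burrows and D.~J. Wheeler. A block-sorting lossless data compression
algorithm. Technical Report 124, Digital Equipment Corporation, 1994.

\bibitem{Clark96}
D.~R. Clark. \emph{Compact Pat Trees}. PhD thesis, University of Waterloo, 1996.

\bibitem{FM00}
P.~Ferragina and G.~Manzini. Opportunistic data structures with applications.
In \emph{FOCS}, pages 390--398, 2000.

\bibitem{GNP12}
T.~Gagie, G.~Navarro, and S.~J. Puglisi. New algorithms on wavelet trees and
applications to information retrieval. \emph{Theoretical Computer Science},
426--427:25--41, 2012. arXiv:1011.4532.

\bibitem{GST16}
A.~Ganguly, R.~Shah, and S.~V. Thankachan. Parameterized pattern matching --
succinctly. arXiv:1603.07457, 2016.

\bibitem{GST17}
A.~Ganguly, R.~Shah, and S.~V. Thankachan. pBWT: Achieving succinct data
structures for parameterized pattern matching and related problems. In
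\emph{SODA}, pages 397--407, 2017.

\bibitem{GRR08}
A.~Golynski, R.~Raman, and S.~S. Rao. On the redundancy of succinct data
structures. In \emph{SWAT}, 2008.

\bibitem{GGV03}
R.~Grossi, A.~Gupta, and J.~S. Vitter. High-order entropy-compressed text
indexes. In \emph{SODA}, pages 841--850, 2003.

\bibitem{Iseri24}
K.~Iseri, T.~I, D.~Hendrian, D.~K\"oppl, R.~Yoshinaka, and A.~Shinohara.
Breaking a barrier in constructing compact indexes for parameterized pattern
matching. In \emph{ICALP}, pages 89:1--89:19, 2024. arXiv:2308.05977.

\bibitem{Jacobson89}
G.~Jacobson. Space-efficient static trees and graphs. In \emph{FOCS}, pages
549--554, 1989.

\bibitem{KC21}
S.-H. Kim and H.-G. Cho. Simpler FM-index for parameterized string matching.
\emph{Information Processing Letters}, 165:106026, 2021.

\bibitem{NI23}
S.~Nagashita and T.~I. PalFM-index: FM-index for palindrome pattern matching.
In \emph{CPM}, 2023. arXiv:2206.12600.

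\bibitem{NS14}
G.~Navarro and K.~Sadakane. Fully functional static and dynamic succinct trees.
\emph{ACM Transactions on Algorithms}, 10(3):16, 2014.

\end{thebibliography}

\end{document}
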